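\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm,enumerate}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sch}{\mathbf{S}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Two-term asymptotics for a product of projections]{Two-term asymptotics and the determinant\\ for a product of spectral projections}
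\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let
$$
\Pi_\eps=\1_{(-\infty,\lambda-\eps)}(H_0)\1_{(\lambda+\eps,\infty)}(H)\1_{(-\infty,\lambda-\eps)}(H_0),
$$
where $H_0$, $H$ is a pair of operators from scattering theory. Frank and Pushnitski found the leading term, of order $|\ln\eps|$, of $\Tr f(\Pi_\eps)$. Under their assumptions we prove that the eigenvalue counting function of $\Pi_\eps$ has a bounded remainder, and that $\Tr f(\Pi_\eps)$ has a constant second term for absolutely continuous $f$ vanishing sufficiently fast at zero. We also find the asymptotics of $\det(I-\Pi_\eps)$, for which only an upper bound was known. For Schr\"odinger operators with compactly supported potentials, the determinant has a finite decay exponent at every positive energy. The known bound gives this exponent if and only if $1$ is not an eigenvalue of the limit of $\Pi_\eps$; this covers all attractive potentials.
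\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation from mathematical physics}
When a scatterer is placed in an ideal Fermi gas, the overlap of the old and the new ground states decays as the system grows. This is Anderson's orthogonality catastrophe. The power law bounds on the overlap proved in \cite{GKM,GKMO} rest on regularisations of the operator
$$
\Pi=\1_{(-\infty,\lambda)}(H_0)\1_{(\lambda,\infty)}(H)\1_{(-\infty,\lambda)}(H_0).
$$
Here $H_0=-\Delta$ and $H=-\Delta+V$ act in $L^2(\R^d)$, and $\lambda>0$ is the Fermi energy. Following Frank and Pushnitski \cite{FP}, we work with
\begin{align*}
\Pi^{(1)}_\eps&=\1_{(-\infty,\lambda-\eps)}(H_0)\1_{(\lambda+\eps,\infty)}(H)\1_{(-\infty,\lambda-\eps)}(H_0),\\
\Pi^{(2)}_\eps&=\psi^-_\eps(H_0-\lambda)\psi^+_\eps(H-\lambda)\psi^-_\eps(H_0-\lambda).
\end{align*}
The functions $\psi_\eps^\pm:\R\to[0,1]$ are continuous, vanish for $\pm x\le\eps$ and equal $1$ for $\pm x\ge2\eps$.

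Let $e^{i\theta_\ell}$ be the eigenvalues of the scattering matrix $S(\lambda)$, repeated according to multiplicity, and let $a_\ell=|\sin(\theta_\ell/2)|$. Set
$$
\mu(t)=\frac1{2\pi^2}\sum_{\ell:\,a_\ell^2>t}\frac{1}{t\sqrt{1-t/a_\ell^2}},
\qquad
\sigma(t)=\int_t^1\mu=\frac1{\pi^2}\sum_{\ell:\,a_\ell^2>t}\arccosh\frac{a_\ell}{\sqrt t}.
$$
The main theorem of \cite{FP} states that
\begin{equation}\label{FP1}
\Tr f(\Pi_\eps^{(j)})=|\ln\eps|\int_0^1f(t)\mu(t)\,dt+o(|\ln\eps|),\qquad\eps\to0,
\end{equation}
if $f(t)=t^pg(t)$ with $g$ continuous, where $p$ is a Schatten exponent fixed by the assumptions. For $p=1$ it is deduced there that
\begin{equation}\label{FP2}
\liminf_{\eps\to0}\frac{\ln\det(I-\Pi_\eps^{(j)})}{\ln\eps}\ge\gamma_0:=-\int_0^1\ln(1-t)\mu(t)\,dt=\frac1{\pi^2}\sum_\ell\arcsin^2a_\ell .
\end{equation}

We show that the error in \eqref{FP1} is $O(1)$ if $g$ has bounded variation, and is a constant plus $o(1)$ if $g$ is absolutely continuous. For Schr\"odinger operators we also halve the required order of vanishing of $f$ at zero. We then replace \eqref{FP2} by a two-sided asymptotic formula, which shows exactly when $\gamma_0$ is the true exponent. Our determinant is the one in \cite{FP}; we make no claim about the overlap in a finite box.

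\subsection{Motivation from operator theory}
The absolutely continuous spectrum of $\Pi$ consists of the bands $[0,a_\ell^2]$, see \cite{P1,PY}. Formula \eqref{FP1} describes how the eigenvalues of $\Pi_\eps^{(j)}$ fill these bands on intervals of fixed length. Our bound on the counting function remains informative down to the spacing between eigenvalues, including at the upper edges of the bands.

Leading terms analogous to \eqref{FP1} are known for the truncated Hilbert matrix \cite{W}, for Hankel matrices with piecewise continuous symbols \cite{F,FG} and for differences of spectral projections \cite{P3}. In the last case a constant second term is conjectured in \cite{P3} for trace class perturbations. Bounded remainders have been obtained for determinants in explicit models: by Otte \cite{O} for the Hilbert matrix, and by Gebert and K\"uttler \cite{GK} for generalised Hilbert matrices. The latter paper is the closest to our treatment of the determinant. It splits the determinant into a bulk part and a part due to the eigenvalues $\pm1$, and compares the second part with the Gram matrix of the tails of the eigenvectors. It also proposes this strategy for Schr\"odinger operators (with a spatial cut-off), leaving the tail asymptotics open. That such eigenvalues change the exponent agrees with Gebert's result \cite{G} on point interactions.

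\subsection{Notation}
We write $\|\cdot\|_p$ for the norm of the Schatten class $\Sch_p$. For self-adjoint $X$, $N(s;X)$ is the dimension of its spectral subspace for $(s,\infty)$. Positive constants independent of $\eps$ are denoted by $c$, $C$, and $x\asymp y$ means $cy\le x\le Cy$.

\section{Main results}

\subsection{Assumptions}
The setting is that of \cite{FP}. The operator $H_0$ is self-adjoint and bounded below in a Hilbert space $\mathcal H$, and $H=H_0+V$. Here $V=G^*V_0G$, where $G:\mathcal H\to\mathcal K$ and $V_0=V_0^*$ are bounded. Put
$$
F_0(E)=G\1_{(-\infty,E)}(H_0)G^*,\qquad F(E)=V_0G\1_{(-\infty,E)}(H)G^*V_0 .
$$

\begin{assumption}\label{ass}
For some $p\ge1$, $m_0\ge1/2$ and $c_0>-\inf\spec H_0$, the operator $G(H_0+c_0)^{-1/2}$ is compact and $G(H_0+c_0)^{-m_0}\in\Sch_{2p}$. On an interval $[\lambda-\delta,\lambda+\delta]$, the functions $F_0$ and $F$ have derivatives in $\Sch_p$ which are H\"older continuous in $\Sch_p$.
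\end{assumption}

Under this assumption $S(\lambda)$ is well defined. By \cite[Lemma 8.1]{FP}, the non-zero $a_\ell$ are the non-zero singular values of
\begin{equation}\label{A0}
A_0=\pi F'(\lambda)^{1/2}F_0'(\lambda)^{1/2}\in\Sch_p .
\end{equation}

We call $q\ge p/2$ \emph{admissible} if, for some $c>0$,
\begin{equation}\label{adm}
\|(H+i)^{-1}V\1_{(\lambda-s,\lambda)}(H_0)\|_{2q}\le Cs^c\qquad\text{for all }s>0.
\end{equation}
Every $q\ge p$ is admissible, because
\begin{equation}\label{shell}
\|G\1_{(\lambda-s,\lambda)}(H_0)\|_{2p}^2\le\|F_0(\lambda)-F_0(\lambda-s)\|_p\le Cs .
\end{equation}
If $m_0=1/2$, then $G(H\pm i)^{-1}\in\Sch_{2p}$, and so $q=p/2$ is admissible too.

\subsection{Main results}

\begin{theorem}\label{thm1}
Let Assumption~\ref{ass} hold and let $q$ be admissible. There are $\eps_0>0$ and a non-increasing function $\omega$ on $(0,1]$ with $\int_0^1t^{q-1}\omega(t)\,dt<\infty$ such that the following holds for $j=1,2$.
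\begin{enumerate}[\rm(i)]
\item For all $0<t\le1$ and $0<\eps<\eps_0$,
\begin{equation}\label{main}
\bigl|N(t;\Pi_\eps^{(j)})-|\ln\eps|\,\sigma(t)\bigr|\le\omega(t).
\end{equation}
\item If $f(t)=t^qg(t)$ and $g$ has bounded variation on $[0,1]$, then
$$
\Bigl|\Tr f(\Pi_\eps^{(j)})-|\ln\eps|\int_0^1f\mu\,dt\Bigr|\le C(\sup|g|+\operatorname{Var}g),\qquad 0<\eps<\eps_0.
$$
\item For $j=2$ assume that $\psi_\eps^\pm(x)=\psi^\pm(x/\eps)$. There is a function $\zeta_j$ with $|\zeta_j|\le\omega$ such that, whenever $f(t)=t^qg(t)$ with $g$ absolutely continuous on $[0,1]$,
$$
\Tr f(\Pi_\eps^{(j)})=|\ln\eps|\int_0^1f\mu\,dt+\int_0^1f'\zeta_j\,dt+o(1),\qquad\eps\to0 .
$$
\end{enumerate}
\end{theorem}

\noindent\textit{Discussion.}
\begin{enumerate}[(1)]
\item Uniform approximation of $g$ in (ii) gives \eqref{FP1} for continuous $g$, with $q$ in place of $p$. Thus the main theorem of \cite{FP} is a special case.
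\item The remainder in (i) and (ii) is optimal. If $\sigma(t)>0$, then $N(t;\Pi_\eps^{(j)})-|\ln\eps|\sigma(t)$ cannot converge, since the first term is an integer. For the same reason (iii) is false for general $g$ of bounded variation.
\item Fix $t_0>0$. By \eqref{main}, any interval $\Delta\subset[t_0,1]$, even one depending on $\eps$, contains $|\ln\eps|\int_\Delta\mu+O(1)$ eigenvalues.
\item We identify $\zeta_j$ through its moments (Lemma~\ref{moments}), not in closed form.
\end{enumerate}

\medskip
To state the result on the determinant, let
$$
\cM=\ker(I-\Pi)=\Ran\1_{(-\infty,\lambda)}(H_0)\cap\Ran\1_{(\lambda,\infty)}(H),\qquad n=\dim\cM .
$$
Let $\cG_\eps$ be the operator in $\cM$ with the quadratic form
$$
\cG_\eps[\psi]=\tfrac12\|\1_{[\lambda-\eps,\lambda)}(H_0)\psi\|^2+\tfrac12\|\1_{(\lambda,\lambda+\eps]}(H)\psi\|^2 .
$$
If $n=0$, we put $\det\cG_\eps=1$.

\begin{theorem}\label{thm2}
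Let Assumption~\ref{ass} hold and let $q=1$ be admissible (for example, let $p=1$). Then $n<\infty$ and $\|\cG_\eps\|=O(\eps^c)$ for some $c>0$. For small $\eps$, $\det(I-\Pi_\eps^{(1)})$ vanishes if and only if $\det\cG_\eps$ does. Moreover:
\begin{enumerate}[\rm(i)]
\item If $-1\notin\spec S(\lambda)$, then
$$
\det(I-\Pi_\eps^{(1)})\asymp\eps^{\gamma_0}\det\cG_\eps .
$$
If in addition $n=0$, then $\eps^{-\gamma_0}\det(I-\Pi_\eps^{(1)})$ has a finite positive limit.
\item If $-1\in\spec S(\lambda)$, put $\Lambda_\eps=\gamma_0|\ln\eps|-\ln\det\cG_\eps$. Then, as long as $\Lambda_\eps<\infty$,
$$
-\ln\det(I-\Pi_\eps^{(1)})=\Lambda_\eps+O(\ln\Lambda_\eps).
$$
\item For $j=1,2$, the ratio $\ln\det(I-\Pi_\eps^{(j)})/\ln\eps$ tends to $\gamma_0$ if and only if $n=0$. If $V\le0$, then $n=0$.
\end{enumerate}
\end{theorem}

It is pointed out in \cite{FP} that the determinant can vanish in the abstract setting, so that no unconditional lower bound exists. Theorem~\ref{thm2} shows that $\cG_\eps$ is the only obstruction.

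\subsection{Application to the Schr\"odinger operator}
Let $H_0=-\Delta$ in $L^2(\R^d)$ and $\lambda>0$, and let $V$ be real with $|V(x)|\le C(1+|x|)^{-\rho}$, $\rho>1$.

\begin{lemma}\label{schr}
Any $q>\frac12\max\{1,\frac{d-1}{\rho-1}\}$ is admissible, and Assumption~\ref{ass} holds with $p=2q$.
\end{lemma}

\begin{proof}
We have $d/\rho\le\max\{1,\frac{d-1}{\rho-1}\}<2q$, so Assumption~\ref{ass} holds with $p=2q$ by \cite[Lemma 2.7]{FP}. Choose $r$ with $\max\{1,d/\rho\}<r<2q$. Then $V\1_{(-\infty,\lambda)}(H_0)\in\Sch_r$ by \cite[Theorems 4.1 and 4.5]{S}. By \eqref{shell}, $X=V\1_{(\lambda-s,\lambda)}(H_0)$ satisfies $\|X\|\le Cs^{1/2}$. Now \eqref{adm} follows from $\|X\|_{2q}^{2q}\le\|X\|_r^r\|X\|^{2q-r}$.
\end{proof}

In \cite{FP} the exponent must exceed $(d-1)/(\rho-1)$, and \eqref{FP2} is obtained for $\rho>d$. Theorem~\ref{thm2} applies for $\rho>(d+1)/2$. For $1<\rho\le d$ our range of $q$ is optimal. Indeed, if $V(x)=|x|^{-\rho}$ for large $|x|$, then $a_\ell\asymp\ell^{-(\rho-1)/(d-1)}$ by \cite{BY}, and $\int t^q\mu\,dt$ diverges for all smaller $q$.

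For compactly supported potentials we can also determine the behaviour of $\cG_\eps$.

\begin{theorem}\label{thm3}
Let $V$ be real, bounded and compactly supported in $\R^d$, and let $\lambda>0$. There are $\beta_1,\dots,\beta_n>0$ with $-e^{-i\pi\beta_i}\in\spec S(\lambda)$ such that, for $j=1,2$,
$$
\lim_{\eps\to0}\frac{\ln\det(I-\Pi_\eps^{(j)})}{\ln\eps}=\gamma:=\frac1{\pi^2}\sum_\ell\arcsin^2a_\ell+\beta_1+\dots+\beta_n .
$$
If $d=1$ and $-1\notin\spec S(\lambda)$, then $\det(I-\Pi_\eps^{(j)})\asymp\eps^\gamma$.
\end{theorem}

The $\beta_i$ are the orders of vanishing of the elements of $\cM$ at the energy $\lambda$. The theorem determines them only up to the choice of an eigenvalue of $S(\lambda)$ and of an even integer.

The case $n>0$ does occur. Let $V\ge0$ and $-1\notin\spec S(\lambda)$. Then $n$ is the index of the pair of Fermi projections. By the main theorem of \cite{P2}, it equals the number of eigenvalues of $\re V^{1/2}(H_0-\lambda-i0)^{-1}V^{1/2}$ below $-1$. This number is positive for a high and wide barrier.

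\subsection{Key ideas in the proofs}
The variable $x=-\ln|E-\lambda|$ turns the problem into one about finite sections, of length $T=|\ln\eps|$, of a Wiener--Hopf operator with an exponentially localised perturbation. The integral representation behind this step comes from \cite{P1}, and the logarithmic variable is used for the model operator in \cite{FP}.

Comparing a finite section with a periodic operator is classical \cite{GS}. A bound in a Schatten class on the difference does not control the counting function, however, because the eigenvalue spacing tends to zero. We use instead the fact that the difference is localised near one point of the circle. Near that point the resolvent of the periodic operator is uniformly bounded up to a term of rank two (Lemma~\ref{circle}). This gives \eqref{main}. The second term then follows by weak compactness from a computation of moments in the manner of Kac \cite{Kac}.

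For the determinant we follow the bulk and edge splitting of \cite{GK}. When a band reaches $1$, Hardy's inequality replaces the missing spectral gap. The tails of the eigenvectors are found from a monodromy relation involving the scattering matrix.

\subsection{The structure of the paper}
Section~\ref{sec:red} contains the reduction, Section~\ref{sec:circle} the comparison with the periodic operator, and Section~\ref{sec:mom} the moments. The eigenvalues near $1$ are studied in Section~\ref{sec:edge} and the operator $\cG_\eps$ in Section~\ref{sec:tails}. The theorems are proved in Section~\ref{sec:all}.

\section{Reduction to a Wiener--Hopf operator}\label{sec:red}

Except in Section~\ref{sec:tails}, we shift and rescale the operators so that $\lambda=0$ and $\delta=1$. This adds a constant to $|\ln\eps|$, which changes $\omega$ and $\zeta_j$ by multiples of $\sigma$ and does not affect the statements. We assume $T=|\ln\eps|\ge1$ and fix an admissible $q$; note that $2q\ge p\ge1$. Put
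$$
k(x)=\frac1{2\pi\cosh(x/2)},\qquad b(\xi)=\int_\R k(x)e^{-i\xi x}dx=\frac1{\cosh\pi\xi}.
$$
With $\varphi_t(x)=e^{-x/2}\exp(-te^{-x})$ we have
\begin{equation}\label{lap}
\pi k(x-y)=\int_0^\infty\varphi_t(x)\varphi_t(y)\,dt .
\end{equation}

Let $P=\1_{(-\infty,0)}(H_0)$ and $Q=\1_{(0,\infty)}(H)$. Let $\cE_0=\Ran\1_{(-\infty,-1]}(H_0)$ and $\cE_1=\Ran\1_{[1,\infty)}(H)$. For $x>0$ set
$$
v_0(x)=F_0'(-e^{-x})^{1/2},\qquad v_1(x)=F'(e^{-x})^{1/2}.
$$
For $u\in\mathcal K$ and bounded Borel $f$ vanishing outside $(0,1)$, define
$$
U_0f(-H_0)G^*u=e^{-x/2}f(e^{-x})v_0(x)u,\qquad U_1f(H)G^*V_0u=e^{-x/2}f(e^{-x})v_1(x)u .
$$
By the spectral theorem these maps are isometric on the spans of such vectors. Extend $U_i$ by the identity on $\cE_i$ and by zero on the remaining orthogonal complement. We obtain partial isometries $U_i:\mathcal H\to\cE_i\oplus L^2(\R_+,\mathcal K)$. On the second summand they transform $H_0$ and $H$ into multiplication by $-e^{-x}$ and $e^{-x}$.

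Let $\Delta_0\subset(-\infty,0)$ and $\Delta_1\subset(0,\infty)$ be intervals at a positive distance from each other. Differentiating $e^{-tH}\1_{\Delta_1}(H)\1_{\Delta_0}(H_0)e^{tH_0}$ in $t$, as in \cite{P1,FP}, gives
\begin{equation}\label{syl}
\1_{\Delta_1}(H)\1_{\Delta_0}(H_0)=\int_0^\infty e^{-tH}\1_{\Delta_1}(H)G^*V_0G\1_{\Delta_0}(H_0)e^{tH_0}\,dt .
\end{equation}
Hence the ranges of $QP$ and $PQ$ lie in the initial spaces of $U_1$ and $U_0$ respectively. Therefore
$$
QP=U_1^*BU_0,\qquad B:=U_1QPU_0^* .
$$
By \eqref{lap} and \eqref{syl}, the part of $B$ acting between the two $L^2$ spaces has the kernel $\pi v_1(x)k(x-y)v_0(y)$.

Let $\cE=\cE_0\oplus\cE_1$, $\mathfrak h=\mathcal K\oplus\mathcal K$ and $\fH=\cE\oplus L^2(\R_+,\mathfrak h)$. Define
$$
K=\begin{pmatrix}0&B^*\\B&0\end{pmatrix}\ \text{ in }\fH,\qquad A=\begin{pmatrix}0&A_0^*\\A_0&0\end{pmatrix}\ \text{ in }\mathfrak h .
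$$
Both are self-adjoint contractions, and by \eqref{A0} the non-zero eigenvalues of $A$ are $\pm a_\ell$. Let $W$ be zero on $\cE$ and have the kernel $k(x-y)A$ on $L^2(\R_+,\mathfrak h)$. Let $P_T$ be the projection onto $\fH_T=\cE\oplus L^2((0,T),\mathfrak h)$. Then
\begin{equation}\label{equiv}
N(s^2;\Pi_\eps^{(1)})=N(s;P_TKP_T),\qquad s>0 .
\end{equation}

Let $\chi_{-1}$ be the projection onto $\cE$, and for $i\ge0$ let $\chi_i$ be the projection onto $L^2([i,i+1),\mathfrak h)$.

\begin{lemma}\label{blocks}
There is $\kappa\in(0,1/4)$ such that for all $i,j\ge-1$
$$
\|\chi_i(K-W)\chi_j\|_{2q}\le Ce^{-2\kappa(i+j)},\qquad
\|\chi_iK\chi_j\|_{2q}+\|\chi_iW\chi_j\|_{2q}\le Ce^{-2\kappa|i-j|}.
$$
Consequently, with $w=I_{\cE}\oplus e^{-\kappa x}$,
\begin{equation}\label{wRw}
K=W+wRw,\qquad R=R^*\in\Sch_{2q}.
\end{equation}
\end{lemma}

\begin{proof}
Let $i,j\in\mathbb Z$, and let $u_1$, $u_0$ be measurable self-adjoint operator functions on $[i,i+1)$, $[j,j+1)$ respectively. The map $X:u\mapsto\varphi_t(\cdot)u_1(\cdot)u$ satisfies
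$$
\|X\|_{2p}=\|X^*X\|_p^{1/2}\le e^{-i/2}\exp(-te^{-i-1})\sup\|u_1\|_{2p}.
$$
By \eqref{lap} and H\"older's inequality, the operator with the kernel below, acting between these intervals, obeys
\begin{equation}\label{blk}
\|u_1(x)k(x-y)u_0(y)\|_p\le e^{-|i-j|/2}\sup\|u_1\|_{2p}\sup\|u_0\|_{2p}.
\end{equation}
This proves the bound for $W$.

For $X,Y\ge0$ one has $\|X^{1/2}-Y^{1/2}\|_{2p}\le\|X-Y\|_p^{1/2}$, see \cite{BKS}. Hence $\|v_r(x)-v_r(\infty)\|_{2p}\le Ce^{-cx}$ for $r=0,1$, with some $c\in(0,1/2)$. For $i,j\ge0$, \eqref{blk} now gives
$$
\|\chi_i(K-W)\chi_j\|_p\le Ce^{-|i-j|/2}(e^{-ci}+e^{-cj})\le Ce^{-c(i+j)/2}.
$$

It remains to estimate the blocks of $B$ involving $\cE_0$ or $\cE_1$. Take $\Delta_0=(-\infty,-1]$ and $\Delta_1=(e^{-i-1},e^{-i}]$ in \eqref{syl}. We have $G\1_{\Delta_0}(H_0)\in\Sch_{2p}$ and
$$
\|V_0G\1_{\Delta_1}(H)\|_{2p}^2=\Bigl\|\int_{\Delta_1}F'(E)\,dE\Bigr\|_p\le Ce^{-i},
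$$
so this block is $O(e^{-i/2})$ in $\Sch_p$. Next take $\Delta_1=[1,\infty)$ and put $Y=H^{-1}\1_{\Delta_1}(H)V\1_{\Delta_0}(H_0)$. Integration by parts in \eqref{syl} gives
$$
\1_{\Delta_1}(H)\1_{\Delta_0}(H_0)=Y+\int_0^\infty e^{-tH}YH_0e^{tH_0}\,dt .
$$
The $\Sch_{2q}$ norm of this operator is at most $(1+\|H_0P\|)\|Y\|_{2q}$. By \eqref{adm}, it is finite for $\Delta_0=(-\infty,-1]$ and is $O(e^{-cj})$ for $\Delta_0=[-e^{-j},-e^{-j-1})$.

This proves the bound for $K-W$, and that for $K$ follows. Summing the blocks of $w^{-1}(K-W)w^{-1}$ gives \eqref{wRw}.
\end{proof}

\section{A model operator on the circle}\label{sec:circle}

Let $D_T=-i\,d/dx$ in $L^2(0,T)$ with periodic boundary conditions, and let $w_T(x)=e^{-\kappa\min\{x,T-x\}}$. Put $\xi(s)=\pi^{-1}\arccosh(1/s)$ for $0<s\le1$ and $\xi(s)=0$ for $s>1$.

\begin{lemma}\label{circle}
There is $\eta\in(0,1/2)$, depending only on $\kappa$, such that for all $T\ge1$ and $s>0$
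$$
\bigl|N(s;b(D_T)\pm\eta s\,w_T^2)-T\xi(s)/\pi\bigr|\le3 .
$$
\end{lemma}

\begin{proof}
The counting function equals $N(0;b(D_T)-s(1\mp\eta w_T^2))$, so it is non-increasing in $s$, while $\xi$ is continuous. Hence we may assume that $s<1$ and that $\xi_0=\xi(s)\notin(2\pi/T)\mathbb Z$. Then $L=s^{-1}b(D_T)-I$ is invertible. Its positive eigenvalues correspond to the integers $m$ with $|2\pi m/T|<\xi_0$, so
\begin{equation}\label{free}
|N(0;L)-T\xi_0/\pi|\le1 .
\end{equation}

With $y_\pm=\pi(\xi_0\pm\xi)/2$, the symbol of $L^{-1}$ is
$$
\frac{\cosh\pi\xi}{\cosh\pi\xi_0-\cosh\pi\xi}=-1+\frac{\coth\pi\xi_0}2(\coth y_++\coth y_-).
$$
The function $l(y)=\coth y-1/y$ is odd, bounded and Lipschitz on $\R$. Since $y_++y_-=\pi\xi_0$, we get $|l(y_+)+l(y_-)|\le C\min\{1,\xi_0\}$. Therefore
$$
L^{-1}=\frac{2\xi_0\coth\pi\xi_0}{\pi}(\xi_0^2-D_T^2)^{-1}+L_1,\qquad\|L_1\|\le C,
$$
with an absolute constant $C$.

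Identify the circle with $(-T/2,T/2)$, so that $w_T=e^{-\kappa|x|}$. The first term above has the kernel
$$
\frac{\coth\pi\xi_0}\pi\Bigl(\sin(\xi_0|x-y|)+\cot(\xi_0T/2)\cos(\xi_0(x-y))\Bigr).
$$
The cosine term has rank two. The sine term is bounded by $C(1+|x-y|)$ uniformly in $\xi_0>0$. After multiplication by $w_T(x)w_T(y)$, its Hilbert--Schmidt norm is therefore uniformly bounded. Thus $w_TL^{-1}w_T$ is the sum of a self-adjoint operator of rank at most two and one of norm at most $C_1=C_1(\kappa)$.

Choose $\eta<\min\{1/2,1/C_1\}$. For $|\tau|\le\eta$ the essential spectrum of $L+\tau w_T^2$ lies below $-1/2$, and the eigenvalues above it increase strictly with $\tau$. Between $\tau=0$ and $\tau=\pm\eta$, the number of positive eigenvalues therefore changes by at most
$$
\sum_{0<\pm\tau\le\eta}\dim\ker(L+\tau w_T^2)=\sum_{0<\pm\tau\le\eta}\dim\ker(I+\tau w_TL^{-1}w_T)\le2 .
$$
Together with \eqref{free}, this proves the lemma.
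\end{proof}

We extend $w_T$ to $\fH_T$ by the identity on $\cE$, and put $W_T^{\rm per}=0\oplus(b(D_T)\otimes A)$.

\begin{lemma}\label{compare}
In $\fH_T$ we have $P_TKP_T=W_T^{\rm per}+w_TR_Tw_T$, where $R_T$ is self-adjoint and $N(s;|R_T|)\le\nu(s)$. Here $\nu$ is a non-increasing function, independent of $T\ge1$, with $\int_0^\infty s^{2q-1}\nu(s)\,ds<\infty$.
\end{lemma}

\begin{proof}
Since $w\le w_T$ on $(0,T)$, the term $wRw$ in \eqref{wRw} contributes to $R_T$ an operator whose singular values do not exceed those of $R$.

By Poisson summation, $b(D_T)$ has the kernel $\sum_{m\in\mathbb Z}k(x-y+mT)$. Thus $W_T^{\rm per}-P_TWP_T=(Y+Y^*)\otimes A$, where $Y$ collects the terms with $m\ge1$. Substitute $y\mapsto T-y$ and use $w_T^{-1}\le e^{\kappa x}$ in each variable. We find that the singular values of $w_T^{-1}Yw_T^{-1}$ do not exceed those of the operator $Z_T$ in $L^2(\R_+)$ with the kernel
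$$
e^{\kappa(x+y)}\sum_{m\ge0}k(x+y+mT)=e^{\kappa(x+y)}k(x+y)+\sum_{i\ge0}\frac{(-1)^ie^{-(i+\frac12-\kappa)(x+y)}}{\pi(e^{(i+\frac12)T}-1)} .
$$
Here we used $\pi k(x)=\sum_{i\ge0}(-1)^ie^{-(i+1/2)x}$ for $x>0$.

The first term on the right is independent of $T$, and it is trace class by the scalar case of \eqref{blk} with $p=1$. The $i$-th term of the series has rank one and norm at most $Ce^{-i}$. Hence the singular values of $Z_T$ are bounded by a fixed summable sequence. As $A\in\Sch_{2q}$, the singular values of $Z_T\otimes A$ are bounded by a fixed sequence in $\ell^{2q}$. Ky Fan's inequality for sums completes the proof.
\end{proof}

\section{Traces of powers}\label{sec:mom}

\begin{lemma}\label{moments}
In the setting of Theorem~\ref{thm1}(iii), for each integer $m\ge q$ the difference $\Tr(\Pi_\eps^{(j)})^m-T\int_0^1t^m\mu\,dt$ has a finite limit as $\eps\to0$.
\end{lemma}

\begin{proof}
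For $j=1$ let $\phi_0=\phi_1=\1_{(-\infty,0)}$. For $j=2$ let $\phi_0(x)=\psi^-(-e^{-x})$ and $\phi_1(x)=\psi^+(e^{-x})^{1/2}$. These functions take values in $[0,1]$, equal $1$ for $x<-\ln2$ and vanish for $x>0$. With $\Phi_T=I_\cE\oplus\operatorname{diag}(\phi_0(x-T),\phi_1(x-T))$ we have
$$
\Tr(\Pi_\eps^{(j)})^m=\tfrac12\Tr(\Phi_TK\Phi_T)^{2m}.
$$

Write $(\Phi_TK\Phi_T)^{2m}-(\Phi_TW\Phi_T)^{2m}$ as a telescoping sum of $2m$ products, each containing one factor $K-W$. Insert $I=\sum_i\chi_i$ between the factors. By Lemma~\ref{blocks} and H\"older's inequality, the trace of each product becomes a series whose terms are bounded by
$$
Ce^{-2\kappa(i_1+i_2)}\prod_{r=2}^{2m}e^{-2\kappa|i_r-i_{r+1}|},\qquad i_{2m+1}=i_1 .
$$
This majorant is summable and independent of $T$, and each term is constant for large $T$. Hence the trace of the difference converges, and its limit is $\Tr(K^{2m}-W^{2m})$.

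Next, with $y_1=y_{2m+1}=0$,
$$
\tfrac12\Tr(\Phi_TW\Phi_T)^{2m}=\sum_\ell a_\ell^{2m}\int_{\R^{2m-1}}J_T(y)\prod_{r=1}^{2m}k(y_r-y_{r+1})\,dy_2\cdots dy_{2m},
$$
where
$$
J_T(y)=\int_{-\min y_r}^\infty\prod_{r=1}^{2m}\phi_{r\bmod2}(x+y_r-T)^2\,dx .
$$
The difference $J_T(y)-T$ is bounded in modulus by $2\max|y_r|+\ln2$ and is constant for large $T$. (For $j=1$ the constant is $\min y_r-\max y_r$.) The lemma follows by dominated convergence, because
$$
\sum_\ell a_\ell^{2m}\int\prod_rk(y_r-y_{r+1})\,dy=\frac1{2\pi}\sum_\ell\int_\R(a_\ell b(\xi))^{2m}d\xi=\int_0^1t^m\mu\,dt .\qedhere
$$
\end{proof}

\section{Eigenvalues near one}\label{sec:edge}

We call the case $-1\in\spec S(0)$, that is, $\|A\|=1$, \emph{critical}. Put
$$
\fq[u]=\langle(I-K)u,u\rangle\ge0,\qquad\fN=\ker(I-K).
$$
Since $QP=U_1^*BU_0$, the map $\psi\mapsto\Psi=2^{-1/2}(U_0\psi,U_1\psi)$ is unitary from $\cM$ onto $\fN$, and
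\begin{equation}\label{gram}
\cG_\eps[\psi]=\|(I-P_T)\Psi\|^2 .
\end{equation}

\begin{lemma}\label{coerc}
The space $\fN$ is finite dimensional, and $\|\cG_\eps\|=O(\eps^c)$. If $u\in\fH_T$, $\|u\|=1$, $\fq[u]\le\alpha$ and $0<\alpha\le1/2$, then
$$
\dist(u,\fN)^2\le\Theta(\alpha):=\begin{cases}C\alpha&\text{in the non-critical case},\\ C\alpha(T+|\ln\alpha|)^2&\text{in the critical case}.\end{cases}
$$
\end{lemma}

\begin{proof}
\emph{Step 1: a lower bound for $\fq$.} Let $\fq_0[u]=\langle(I-W)u,u\rangle$. Let $\|u\|_-$ be the norm of $u$ with the weight $I_\cE\oplus(1+x)^{-1}$. For $u\in L^2(\R_+,\mathfrak h)$, put $\varphi(x)=\int_0^xe^{y-x}u(y)\,dy$, so that $u=\varphi+\varphi'$ and $\varphi(0)=0$. Then
$$
\fq_0[u]\ge\int(1-b(\xi))|\hat u|^2d\xi\ge c\int\frac{\xi^2}{1+\xi^2}|\hat u|^2d\xi=c\|\varphi'\|^2 .
$$
Hardy's inequality $\|\varphi/x\|\le2\|\varphi'\|$ now gives $\fq_0[u]\ge c\|u\|_-^2$ on $\fH$.

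Let $\mathcal D$ be the completion of $\fH$ with respect to $\fq_0$. It maps continuously into the space where $\|\cdot\|_-$ is finite. This map is injective, since $\fq_0(u,v)=\langle u,(I-W)v\rangle$ for compactly supported $v$, and $(I-W)v$ decays exponentially.

By \eqref{wRw}, the form $\fq-\fq_0$ is compact on $\mathcal D$. Hence the non-negative form $\fq$ has a finite dimensional null space $\fN'\subset\mathcal D$, and
\begin{equation}\label{gap}
\fq[u]\ge c\dist_{\mathcal D}(u,\fN')^2 .
\end{equation}
Every $\Psi\in\fN'$ solves $(I-W)\Psi=wRw\Psi$, and $\fN=\fN'\cap\fH$. In the non-critical case $\mathcal D=\fH$ with equivalent norms, so \eqref{gap} is the required distance bound.

\emph{Step 2: solutions at infinity.} Let $\varphi$ be the function component of $\Psi\in\fN'$, extended by zero to $\R$, and let $D=-i\,d/dx$. Then $(I-Ab(D))\varphi=\Phi$ on $\R$, where $\Phi=wRw\Psi$ for $x>0$ and $\Phi=-A(k*\varphi)$ for $x<0$. In particular, $e^{\kappa|x|}\Phi\in L^2$.

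Let $P_1$ be the projection onto $\ker(I-A)$. Since $A$ is a compact contraction,
$$
(I-Ab(\xi))^{-1}=\frac{2}{\pi^2\xi^2}P_1+r(\xi),
$$
where $r$ is analytic and bounded in a strip $|\im\xi|\le\kappa'$ with $0<\kappa'<\kappa$. Tempered solutions of the homogeneous equation are affine functions. So $\varphi$ differs by an affine function from $r(D)\Phi-\pi^{-2}|x|*P_1\Phi$. By the Paley--Wiener theorem, on $\R_+$ the function $\varphi$ is affine up to an element of $e^{-\kappa'x}L^2$. The linear term vanishes because $\|\Psi\|_-<\infty$. Thus
\begin{equation}\label{asym}
\varphi(x)=\varphi_\infty+\tilde\varphi(x),\qquad |\varphi_\infty|+\|e^{\kappa'x}\tilde\varphi\|_{L^2(\R_+)}\le C\|\Psi\|_- .
\end{equation}
The space $\fN$ is the kernel of the linear map $\Psi\mapsto\varphi_\infty$ on $\fN'$. By \eqref{gram} and \eqref{asym}, $\|\cG_\eps\|\le Ce^{-2\kappa'T}$.

\emph{Step 3: the critical case.} By \eqref{gap}, there is $\Psi\in\fN'$ with $\|u-\Psi\|_-\le C\sqrt\alpha$. In particular, $\|\Psi\|_-\le C$. Put $X=T+|\ln\alpha|/\kappa'$, so that $e^{-\kappa'X}\le\alpha$. Since $u=0$ for $x>X$, \eqref{asym} gives
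$$
|\varphi_\infty|(1+X)^{-1/2}\le C\sqrt\alpha .
$$
Choose $\Psi_0\in\fN$ with $\|\Psi-\Psi_0\|_-\le C|\varphi_\infty|$; then $\|\Psi_0\|\le C$. Applying \eqref{asym} to $\Psi-\Psi_0$ and to $\Psi_0$, we obtain
\begin{align*}
\|u-\Psi_0\|&\le\|P_X(u-\Psi)\|+\|P_X(\Psi-\Psi_0)\|+\|(I-P_X)\Psi_0\|\\
&\le CX\sqrt\alpha+C|\varphi_\infty|\sqrt X+C\alpha\le CX\sqrt\alpha .\qedhere
\end{align*}
\end{proof}

Let $t_1\ge t_2\ge\cdots$ be the eigenvalues of $\Pi_\eps^{(1)}$, and put $\alpha_i=1-\sqrt{t_i}$, so that $\alpha_i\asymp1-t_i$. By \eqref{equiv}, the $\alpha_i$ are the min-max values of $\fq$ on $\fH_T$. Let $g_1\le\dots\le g_n$ be the eigenvalues of $\cG_\eps$, and set $\Theta(0)=0$.

\begin{lemma}\label{edge}
For large $T$ we have $\alpha_{n+1}\ge c$ in the non-critical case and $\alpha_{n+1}\ge cT^{-2}$ in the critical case. Moreover,
$$
\alpha_i\le4g_i,\qquad g_i\le2\Theta(\alpha_i),\qquad i=1,\dots,n .
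$$
\end{lemma}

\begin{proof}
Suppose $\alpha_{n+1}<1/2$. The span of the first $n+1$ eigenvectors of $P_TKP_T$ contains a unit vector orthogonal to $\fN$. By Lemma~\ref{coerc}, $\Theta(\alpha)\ge1$ for every $\alpha\in(\alpha_{n+1},1/2]$. This gives the bounds on $\alpha_{n+1}$.

For $\Psi\in\fN$ we have
$$
\fq[P_T\Psi]=\fq[(I-P_T)\Psi]\le2\|(I-P_T)\Psi\|^2,
$$
and $\|P_T\Psi\|^2\ge\|\Psi\|^2/2$ for large $T$. The min-max principle and \eqref{gram} give $\alpha_i\le4g_i$. In particular, $\alpha_i\le Ce^{-cT}$, and so $\Theta(\alpha_i)\le1/2$ for large $T$.

Let $u$ be a unit vector in the span of the first $i$ eigenvectors, and let $\Psi$ be its projection onto $\fN$. Then $\|u-\Psi\|^2\le\Theta(\alpha_i)$. Hence $\|\Psi\|^2\ge1/2$ and
$$
\|(I-P_T)\Psi\|^2=\|(I-P_T)(\Psi-u)\|^2\le\Theta(\alpha_i).
$$
These vectors $\Psi$ span an $i$-dimensional subspace, so $g_i\le2\Theta(\alpha_i)$.
\end{proof}

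\section{The operator $\cG_\eps$ for compactly supported potentials}\label{sec:tails}

Here $H_0=-\Delta$, $V$ is bounded and compactly supported, and $\lambda>0$. We recall some standard facts of stationary scattering theory, see \cite{Y}. The operator $H_0$ and the positive part of $H$ are diagonalised in $L^2(\R_+,L^2(\mathbb S^{d-1}))$ by
$$
\Gamma_0(E)f=2^{-1/2}E^{(d-2)/4}\hat f(\sqrt E\,\cdot),\qquad
\Gamma_\pm(E)f=\Gamma_0(E)\bigl(f-V(H-E\mp i0)^{-1}f\bigr),
$$
and $\Gamma_+(E)=S(E)\Gamma_-(E)$. These formulas hold for every $f\in L^2(\R^d)$ and almost every $E>0$. Indeed, by local Kato smoothness, $|V|^{1/2}(H-z)^{-1}f$ takes its boundary values in $L^2_{\rm loc}(0,\infty)$, and they depend continuously on $f$.

Since $V$ has compact support, $\Gamma_0(z)|V|^{1/2}$ is analytic for $\re z>0$. The operator $|V|^{1/2}(H-z)^{-1}|V|^{1/2}$ continues analytically from above across $(0,\infty)$. Hence $S(E)$ extends analytically to a complex neighbourhood of $\lambda$.

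\begin{lemma}\label{tails}
There are $\beta_1,\dots,\beta_n>0$ with $-e^{-i\pi\beta_i}\in\spec S(\lambda)$ such that $\det\cG_\eps=\eps^{\beta_1+\dots+\beta_n+o(1)}$. If $d=1$, then $\det\cG_\eps\asymp\eps^{\beta_1+\dots+\beta_n}$.
\end{lemma}

\begin{proof}
\emph{Step 1: monodromy.} For $\psi\in\cM$ put
$$
\phi(z)=\Gamma_0(z)V(H-z)^{-1}\psi .
$$
Since $\psi\in\Ran\1_{(\lambda,\infty)}(H)$, this function is analytic in $\{\re z>0\}\setminus[\lambda,\infty)$. We have $\Gamma_\pm(E)\psi=0$ for $E<\lambda$ and $\Gamma_0(E)\psi=0$ for $E>\lambda$. Therefore
\begin{equation}\label{bv}
\Gamma_0(E)\psi=\phi(E)\quad(E<\lambda),\qquad\Gamma_\pm(E)\psi=-\phi(E\pm i0)\quad(E>\lambda).
\end{equation}
In particular, $\phi(E+i0)=S(E)\phi(E-i0)$ for $E>\lambda$.

Cut the plane along a ray from $0$ which avoids $\spec S(\lambda)$, and use the corresponding logarithm to write $S(z)=e^{-2\pi iM(z)}$. The function $M$ is analytic near $\lambda$ and self-adjoint for real $z$. The operator $M(\lambda)$ has an orthonormal eigenbasis. Its eigenvalues $\nu_\ell$ can accumulate only at an integer, and
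\begin{equation}\label{osc}
\sup\nu_\ell-\inf\nu_\ell<1 .
\end{equation}

Put $h(z)=(\lambda-z)^{-M(z)}\phi(z)$, using the principal branch. The boundary values of $h$ on the two sides of the cut coincide. By Morera's theorem, $h$ is analytic in a punctured disc around $\lambda$. Moreover,
$$
\|h(z)\|\le C|z-\lambda|^{-C}|\im z|^{-1}.
$$
The mean value inequality for the subharmonic function $\|h\|^{1/2}$ shows that $h$ has at most a pole at $\lambda$. Write $h(\lambda+s)=\sum_{m\ge-m_1}h_ms^m$, and let $h_{m\ell}$ be the coordinates of $h_m$ in the eigenbasis. They are linear functionals of $\psi$.

If all $h_m$ vanish, then $\phi=0$ on $(0,\lambda)$ by analyticity, and $\psi=0$ by \eqref{bv}. As $n<\infty$, there is $m_2$ such that
\begin{equation}\label{inj}
\sum_{m\le m_2}\|h_m\|^2\asymp\|\psi\|^2,\qquad\psi\in\cM .
\end{equation}

\emph{Step 2: the form $\cG_\eps$.} By \eqref{bv} and the unitarity of $e^{\pm i\pi M(E)}$,
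$$
\cG_\eps[\psi]=\frac12\int_{-\eps}^\eps\bigl\||s|^{M(\lambda+s)}h(\lambda+s)\bigr\|^2ds .
$$
Duhamel's formula and \eqref{osc} give
$$
\bigl\||s|^{M(\lambda+s)}|s|^{-M(\lambda)}-I\bigr\|\le C\bigl|\ln|s|\bigr|\,|s|^{1+\inf\nu_\ell-\sup\nu_\ell}\to0,\qquad s\to0 .
$$
Hence, for small $\eps$,
$$
\cG_\eps[\psi]\asymp\sum_\ell\int_{-\eps}^\eps|s|^{2\nu_\ell}\Bigl|\sum_mh_{m\ell}s^m\Bigr|^2ds .
$$

Put $\beta_{m\ell}=2(m+\nu_\ell)+1$. Since the integrals are finite, $h_{m\ell}=0$ whenever $\beta_{m\ell}\le0$. The positive $\beta_{m\ell}$ are bounded away from zero, as they accumulate only at odd integers. Now substitute $s=\eps s'$ and use the equivalence of norms on Laurent polynomials of bounded degree, which is uniform in $\ell$. This gives
\begin{equation}\label{Gform}
\cG_\eps[\psi]\asymp\sum_{m\le m_2}\sum_\ell\eps^{\beta_{m\ell}}|h_{m\ell}|^2 .
\end{equation}
We have dropped the terms with $m>m_2$, which contribute $O(\eps^{2(m_2+1+\inf\nu_\ell)+1})\|\psi\|^2$. They are negligible by \eqref{osc}, because by \eqref{inj} the right side of \eqref{Gform} is at least $c\,\eps^{2(m_2+\sup\nu_\ell)+1}\|\psi\|^2$.

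\emph{Step 3: the exponents.} Let $r(\beta)$ be the rank of the family of functionals $\{h_{m\ell}:m\le m_2,\ \beta_{m\ell}\le\beta\}$, and let $\beta_i=\inf\{\beta:r(\beta)\ge i\}$ for $i\le n$. If $\beta>\beta_i$, then \eqref{Gform} gives $\cG_\eps[\psi]\ge c\eps^\beta\|\psi\|^2$ on a subspace of dimension $i$. If $\beta<\beta_i$, it gives $\cG_\eps[\psi]\le C\eps^\beta\|\psi\|^2$ on a subspace of codimension less than $i$. So the $i$-th largest eigenvalue of $\cG_\eps$ is $\eps^{\beta_i+o(1)}$.

Each $\beta_i$ lies in the closure of the set of positive $\beta_{m\ell}$, and $-e^{-i\pi\beta_{m\ell}}=e^{-2\pi i\nu_\ell}\in\spec S(\lambda)$. If $d=1$, the sum in \eqref{Gform} is finite, and both bounds hold with $\beta=\beta_i$.
\end{proof}

\section{Putting it all together}\label{sec:all}

\subsection{Proof of Theorem~\ref{thm1}}
(i) Let $s>0$. By Lemma~\ref{compare}, $R_T$ is the sum of two self-adjoint operators, one of norm at most $\eta s$ and one of rank at most $\nu(\eta s)$. Therefore
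$$
N(s;W_T^{\rm per}-\eta sw_T^2)-\nu(\eta s)\le N(s;P_TKP_T)\le N(s;W_T^{\rm per}+\eta sw_T^2)+\nu(\eta s).
$$
The operators $W_T^{\rm per}\pm\eta sw_T^2$ split into a part in $\cE$ and the operators $ab(D_T)\pm\eta sw_T^2$, where $a$ runs over the eigenvalues of $A$. The part in $\cE$ and the parts with $a\le s/2$ have no spectrum above $s$. To each remaining part we apply Lemma~\ref{circle} at the level $s/a$. Since $\sum_{a_\ell>0}\xi(s/a_\ell)/\pi=\sigma(s^2)$, \eqref{equiv} gives
$$
|N(s^2;\Pi_\eps^{(1)})-T\sigma(s^2)|\le3\,\#\{\ell:a_\ell>s/2\}+\nu(\eta s).
$$

The operator $\Pi_\eps^{(2)}$ equals $X^*X$, where $X=\psi_\eps^+(H)^{1/2}\psi_\eps^-(H_0)$. Multiplication by contractions does not increase singular values. Hence, as in \cite{FP},
\begin{equation}\label{sand}
N(t;\Pi_{2\eps}^{(1)})\le N(t;\Pi_\eps^{(2)})\le N(t;\Pi_\eps^{(1)}).
\end{equation}
So \eqref{main} holds for $j=1,2$ with
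$$
\omega(t)=3\,\#\{\ell:a_\ell>\sqrt t/2\}+\nu(\eta\sqrt t)+\sigma(t)+1 .
$$
The integral $\int_0^1t^{q-1}\omega\,dt$ converges by Lemma~\ref{compare} and because $\sum a_\ell^{2q}<\infty$.

(ii) Put $\zeta^\eps(t)=N(t;\Pi_\eps^{(j)})-T\sigma(t)$. For $g=\1_{(\tau,1]}$ the remainder equals
$$
\tau^q\zeta^\eps(\tau)+q\int_\tau^1t^{q-1}\zeta^\eps(t)\,dt .
$$
Since $\omega$ is non-increasing, this is at most $q\int_0^1t^{q-1}\omega\,dt$ in modulus. By taking limits, the same bound holds for $g=\1_{[\tau,1]}$. Integration over level sets gives (ii) for monotone $g$, and hence for all $g$ of bounded variation.

(iii) The function $t^q\omega(t)$ is bounded, so $f'\in L^1((0,1),\omega\,dt)$. By Fubini's theorem,
\begin{equation}\label{fub}
\Tr f(\Pi_\eps^{(j)})-T\int_0^1f\mu\,dt=\int_0^1f'\zeta^\eps\,dt .
\end{equation}
By (i), the functions $\zeta^\eps$ define functionals of norm at most one on $L^1((0,1),\omega\,dt)$. By Lemma~\ref{moments}, these functionals converge on $t^{m-1}$ for every integer $m\ge q$.

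These powers span a dense subspace. Indeed, if a bounded function $u$ annihilates them, then the integrable function $t^{\lceil q\rceil-1}u\omega$ has vanishing moments, so $u=0$. Hence the functionals converge on the whole space. The limit is represented by a function $\zeta_j$ with $|\zeta_j|\le\omega$. \qed

\subsection{Proof of Theorem~\ref{thm2}}
We take $q=1$. The statements preceding (i) are contained in Lemmas~\ref{coerc} and~\ref{edge}.

For $\tau<1$ put $f_\tau(t)=\ln(1-\min\{t,\tau\})$. In the non-critical case, fix $\tau>\|A\|^2$ close to $1$. In the critical case, take $\tau=1-cT^{-2}$ with small $c$. By Lemma~\ref{edge}, for large $T$ we have $t_i\ge\tau$ for $i\le n$ and $t_i\le\tau$ for $i>n$. Hence
\begin{equation}\label{split}
\ln\det(I-\Pi_\eps^{(1)})=\Tr f_\tau(\Pi_\eps^{(1)})-n\ln(1-\tau)+\sum_{i=1}^n\ln(1-t_i).
\end{equation}

(i) Here $f_\tau(t)/t$ is Lipschitz and $\int f_\tau\mu\,dt=-\gamma_0$. By Theorem~\ref{thm1}(iii), $\Tr f_\tau(\Pi_\eps^{(1)})+\gamma_0T$ converges. By Lemma~\ref{edge}, $1-t_i\asymp g_i$ for $i\le n$. Both claims now follow from \eqref{split}.

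(ii) By \eqref{fub} and \eqref{main},
$$
|\Tr f_\tau(\Pi_\eps^{(1)})+\gamma_0T|\le\int_0^\tau\frac{\omega(t)}{1-t}\,dt+T\int_\tau^1\frac{\sigma(t)}{1-t}\,dt=O(\ln T),
$$
since $\sigma(t)\le C\sqrt{1-t}$ near $t=1$. For $i\le n$ we have $T\le C|\ln\alpha_i|$, so Lemma~\ref{edge} gives $\alpha_i/4\le g_i\le C\alpha_i\ln^2\alpha_i$. It follows that
$$
\ln(1-t_i)=\ln g_i+O(\ln|\ln g_i|).
$$
Finally, $|\ln g_i|\le\Lambda_\eps$, and $T\le4\Lambda_\eps$ because $\gamma_0\ge1/4$ in the critical case. So \eqref{split} gives (ii).

(iii) If $n=0$, then (i) and (ii) show that for $j=1$ the ratio tends to $\gamma_0$. If $n>0$, then $\det\cG_\eps=O(\eps^{nc})$, and the lower limit of the ratio is at least $\gamma_0+nc$. The case $j=2$ follows from \eqref{sand}, which gives
\begin{equation}\label{sand2}
\det(I-\Pi_\eps^{(1)})\le\det(I-\Pi_\eps^{(2)})\le\det(I-\Pi_{2\eps}^{(1)}).
\end{equation}
Lastly, a non-zero $\psi\in\cM$ lies in the common domain of $H_0$ and $H$, because $H_0$ is bounded below. It satisfies $\langle H_0\psi,\psi\rangle<0<\langle H\psi,\psi\rangle$, which is impossible if $V\le0$. \qed

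\subsection{Proof of Theorem~\ref{thm3}}
By Lemma~\ref{schr}, $q=1$ is admissible, so Theorem~\ref{thm2} applies. Inserting Lemma~\ref{tails} into parts (i) and (ii) of that theorem gives the result for $j=1$. The result for $j=2$ follows from \eqref{sand2}. \qed

\begin{thebibliography}{99}

\bibitem{BKS} M. Sh. Birman, L. S. Koplienko, M. Z. Solomyak, \emph{Estimates of the spectrum of a difference of fractional powers of selfadjoint operators}, Izv. Vyssh. Uchebn. Zaved. Mat. (1975), no. 3, 3--10.

\bibitem{BY} M. Sh. Birman, D. R. Yafaev, \emph{Asymptotic behavior of the spectrum of the scattering matrix}, J. Soviet Math. \textbf{25} (1984), 793--814.

\bibitem{F} E. Fedele, \emph{The spectral density of Hankel operators with piecewise continuous symbols}, arXiv:1903.11572.

\bibitem{FG} E. Fedele, M. Gebert, \emph{On determinants identity minus Hankel matrix}, Bull. Lond. Math. Soc. \textbf{51} (2019), 751--764.

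\bibitem{FP} R. L. Frank, A. Pushnitski, \emph{The spectral density of a product of spectral projections}, J. Funct. Anal. \textbf{268} (2015), 3867--3894; arXiv:1409.1206.

\bibitem{G} M. Gebert, \emph{The asymptotics of an eigenfunction-correlation determinant for Dirac-$\delta$ perturbations}, J. Math. Phys. \textbf{56} (2015), 072110.

\bibitem{GK} M. Gebert, H. K\"uttler, \emph{Szeg\H{o}-type determinant asymptotics for generalized Hilbert matrices with edge eigenvalues}, arXiv:2609.00255.

\bibitem{GKM} M. Gebert, H. K\"uttler, P. M\"uller, \emph{Anderson's orthogonality catastrophe}, Comm. Math. Phys. \textbf{329} (2014), 979--998.

\bibitem{GKMO} M. Gebert, H. K\"uttler, P. M\"uller, P. Otte, \emph{The exponent in the orthogonality catastrophe for Fermi gases}, J. Spectr. Theory \textbf{6} (2016), 643--683.

\bibitem{GS} U. Grenander, G. Szeg\H{o}, \emph{Toeplitz forms and their applications}, University of California Press, 1958.

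\bibitem{Kac} M. Kac, \emph{Toeplitz matrices, translation kernels and a related problem in probability theory}, Duke Math. J. \textbf{21} (1954), 501--509.

\bibitem{O} P. Otte, \emph{A Szeg\H{o} limit theorem related to the Hilbert matrix}, arXiv:2207.11029.

\bibitem{P1} A. Pushnitski, \emph{The scattering matrix and the differences of spectral projections}, Bull. Lond. Math. Soc. \textbf{40} (2008), 227--238.

\bibitem{P2} A. Pushnitski, \emph{The Birman--Schwinger principle on the essential spectrum}, arXiv:0911.2134.

\bibitem{P3} A. Pushnitski, \emph{The spectral density of a difference of spectral projections}, arXiv:1409.1728.

\bibitem{PY} A. Pushnitski, D. Yafaev, \emph{Spectral theory of discontinuous functions of self-adjoint operators and scattering theory}, J. Funct. Anal. \textbf{259} (2010), 1950--1973.

\bibitem{S} B. Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.

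\bibitem{W} H. Widom, \emph{Hankel matrices}, Trans. Amer. Math. Soc. \textbf{121} (1966), 1--35.

\bibitem{Y} D. R. Yafaev, \emph{Mathematical scattering theory. Analytic theory}, Amer. Math. Soc., 2010.

\end{thebibliography}

\end{document}
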